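\documentclass[aps,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}
\title{Microscopic effective field theory and membrane statistics of the higher dimensional quantum Hall liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the static effective action of the Zhang-Hu liquid at filling
$\nu=1/m^3$ from its wave functions, with a rigorous error bound. The norm of
any product of $m$ lowest-Landau-level determinants on $CP_3$ is given by a
saddle point over $m-1$ internal gauge fields. These fields vanish in the
ground state, where the known Chern-Simons response is recovered, but they
give the excitations a long range Coulomb interaction. Quasi-holes carry charge
$1/m$. For thick membranes made of many elementary ones, we obtain the leading
mutual Berry phase in closed form. On a small loop it is
$2\pi(1/m-\delta_{ab})/\sin^2\theta$ per elementary pair, where $a,b$ label
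the determinants and $\theta$ is the angle between the membranes. The
statistics of these membranes is fractional, but it is not given by $\nu$ and
it is not topological.
\end{abstract}
\maketitle

\section{Introduction}

The four dimensional quantum Hall liquid of Zhang and Hu (ZH)\cite{zh} has the
configuration space $CP_3$. Its fractional state is the $m$-th power of a
filled Landau level, with $\nu=1/m^3$. Bernevig, Chern, Hu, Toumbas and
Zhang\cite{bchtz} described this liquid by a single $U(1)$ Chern-Simons (CS)
field in $6+1$ dimensions, starting from a postulated flux attachment rule.
Their theory has quasi-particles of charge $\nu$, and membranes which acquire
the topological phase $e^{2\pi i\nu}$ when one encircles another.

This picture has since been developed in several directions. Karabali and
Nair\cite{kn} obtained the action of the integer state in all dimensions.
Agarwal, Karabali and Nair\cite{akn} treated fractional states in $4+1$
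dimensions by the parton construction\cite{parton}, with $m-1$ internal gauge
fields which they eliminated by anomaly cancellation. Hasebe\cite{hasebe} and
Heckman and Tizzano\cite{ht} studied tensor CS theories of membranes, and Feng
{\it et al.}\cite{feng} constructed lattice models with membrane statistics.
The braiding phase in these three constructions is topological. On the
microscopic side, Wang, Klevtsov and Douglas\cite{wkd} studied quasi-hole wave
functions on $CP_2$, and Berman\cite{berman} determined the leading free energy
of the ground state in any dimension. Hultgren\cite{hultgren} studied products
of filled determinants. He conjectured a criterion for one configuration to
nearly maximize all the factors, and proved it in the toric case (see also
\cite{aoi}). To our knowledge, the Berry phase of the membranes has not been
computed from the ZH wave functions. The obstacle is that a determinant in
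several complex variables is not a product over pairs, so that Laughlin's
plasma argument\cite{laughlin,asw} is not available.

In this work we supply a replacement for the plasma argument, and obtain three
results. First, the parton saddle point gives the logarithm of the norm of
{\it every} product of $m$ determinants, with an error of at most a logarithm
per Landau orbital, Eq.~(\ref{saddle}). No symmetry, smoothness or screening is
assumed for the occupied orbitals. Second, a dilute collection of many
quasi-holes behaves as a six dimensional Coulomb gas with coupling matrix
$\delta_{ab}-1/m$, Eq.~(\ref{plasma}). Third, we compute the interaction and
the mutual Berry phase of thick membranes, Eqs.~(\ref{G}) and (\ref{phase}).
For the perpendicular arrangement considered in \cite{bchtz}, the phase per
elementary pair is $2\pi/m$ modulo $2\pi$, in place of $2\pi/m^3$. For tilted
membranes it varies continuously with the angle. The last two results are
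asymptotic statements about large numbers of excitations, and their ranges of
validity are given below.

Saddle points of projected parton states are a familiar approximation; see
\cite{lin} for a recent account. For two determinants on a lattice, related
bounds follow from the theory of stable polynomials\cite{stable}. Our proof
uses balanced bases\cite{donaldson} and, in the spirit of \cite{berman2},
subharmonicity in configuration space. The key step is to join $m$ different
particle configurations by one holomorphic curve.

\section{Many particle wave functions}

In the 2D quantum Hall effect, the Laughlin state is a product of $m$
Vandermonde determinants. A quasi-hole is created by inserting one extra,
frozen coordinate into one of them. The wave function is holomorphic in this
coordinate, so its norm determines the Berry phases. We shall follow the same
route on $CP_3$.

A point of $CP_3$ is a four component spinor $x$ with $\bar xx=1$, up to a
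phase. The lowest Landau level at isospin $I=k/2$ is the space $V$ of
homogeneous polynomials of degree $k$ in $x$. Its dimension is
$M=(k+1)(k+2)(k+3)/6$. With an orthonormal basis $\psi_j$, the filled level is
\begin{equation}
\Phi(x_1,\dots,x_M)=\frac{1}{\sqrt{M!}}\det\psi_j(x_i),
\end{equation}
and the ZH state is $\Phi^m$. We fix $m\ge2$, odd for fermions and even for
bosons, and take the thermodynamic limit $k\to\infty$. Other conventions are
collected in the Appendix.

To describe excitations, let $1\le N\le M$, and choose for each ``color''
$a=1,\dots,m$ any linearly independent orbitals $s_{a1},\dots,s_{aN}\in V$. Set
\begin{equation}
\Psi=\prod_{a=1}^m D_a,\qquad D_a=\frac{1}{\sqrt{N!}}\det s_{aj}(x_i).
\label{product}
\end{equation}
These states have the same flux $mk$ as $\Phi^m$. They also vanish to order $m$
when two particles meet, and are therefore zero modes of the same
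pseudopotential interaction\cite{wkd}. For a real function $v$ we define the
generating functionals of the liquid and of the individual determinants,
\begin{equation}
{\cal Z}[v]=\int|\Psi|^2e^{-k\sum_iv(x_i)},\qquad
F_a[v]=\log\int|D_a|^2e^{-k\sum_iv(x_i)}
=\log\det\Big(\int s_{aj}\bar s_{al}\,e^{-kv}\Big).
\end{equation}
The weight $e^{-kv}$ describes a change $2\pi k\,dd^cv$ of the magnetic field.
Errors will be measured in units of
\begin{equation}
\Lambda=k^3\log k .
\end{equation}
For comparison, a generic $v$ of order one changes $\log{\cal Z}$ by order
$k^4$ when $N\sim M$.

\section{Derivation of the effective action}

We shall prove that, for all states (\ref{product}) and all $v$ with
$\|v\|_{C^2}\le1$,
\begin{equation}
\log{\cal Z}[v]=\inf_{v_1+\dots+v_m=v}\ \sum_{a=1}^mF_a[v_a]+O(\Lambda).
\label{saddle}
\end{equation}
The infimum is over continuous functions, and the constant in the error depends
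only on $m$.

{\bf Upper bound}. By H\"older's inequality,
$\int(|\Psi|^2e^{-k\sum v})^{1/m}\le\exp(\sum_aF_a[v_a]/m)$. Applying the
mean value inequality (\ref{mean}) to each particle, we see that the maximum of
the integrand is at most $(Ck^3)^N$ times the integral. Since ${\cal Z}[v]$ is
at most the $m$-th power of this maximum, the upper bound follows.

{\bf An interpolation inequality}. For the lower bound we need a configuration
at which all $m$ determinants are large together. Consider functions
\begin{equation}
u_a=\log P_a+kw_a,\qquad\|w_a\|_{C^2}\le1,
\end{equation}
where each $P_a$ is a sum of squared moduli of elements of $V$. A positive
constant is allowed, because $(\bar xx)^k$ is such a sum. Suppose that, for some
number $\beta$,
\begin{equation}
|D_a|^2\le e^{\sum_iu_a(x_i)},\qquad\sum_au_a-kv\le\beta
\label{hyp}
\end{equation}
everywhere. Given $m$ configurations $X_a=(x_{a1},\dots,x_{aN})$, define
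\begin{equation}
\Delta_a=N\beta-\log|D_a(X_a)|^2-\sum_i\Big(\sum_{c\ne a}u_c-kv\Big)(x_{ai}),
\qquad T=\sum_a{\cal W}(X_a,X_1)^2 .
\label{defect}
\end{equation}
Here ${\cal W}$ is the quadratic transport distance, and $\Delta_a\ge0$ by
(\ref{hyp}). We claim that
\begin{equation}
\log{\cal Z}[v]\ge N\beta-3\sum_a\Delta_a-C(kT+\Lambda).
\label{glue}
\end{equation}

We may assume that the $\Delta_a$ are finite. Label the particles so that
$T=\sum_{a,i}d(x_{ai},x_{1i})^2$, and choose their phases so that
$\bar x_{1i}x_{ai}\ge0$. Put $\xi_i^2=\sum_a|x_{ai}-x_{1i}|^2$, so that
$\sum_i\xi_i^2\le T$. Let $l_a(t)$ be the Lagrange polynomials of the nodes
$t_a=\frac12e^{2\pi ia/m}$, and consider the holomorphic curve
\begin{equation}
x_i(t)=\sum_al_a(t)x_{ai}=x_{1i}+\sum_al_a(t)(x_{ai}-x_{1i}).
\end{equation}
It passes through $X_a$ at $t=t_a$. Our choice of phases gives
$\bar x_{1i}(x_{ai}-x_{1i})=-\frac12|x_{ai}-x_{1i}|^2$. Hence, for $|t|\le1$,
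\begin{equation}
|x_i(t)-x_{1i}|\le C\xi_i,\qquad|x_i(t)|^2\le1+C\xi_i^2 .
\label{length}
\end{equation}

Let $w$ be a function on $CP_3$ with $\|w\|_{C^2}\le1$, regarded as a function
of nonzero spinors. Then $\sum_iw(x_i(t))$ differs by at most $CT$ from a
harmonic function $\hat w(t)$. Indeed, when $\xi_i$ is below a small constant
we replace $w(x_i(t))$ by its first order Taylor polynomial about $x_{1i}$,
which is harmonic in $t$. Otherwise we replace it by zero. In both cases the
error is $O(\xi_i^2)$.

Evaluating the polynomials on the unnormalized spinors $x_i(t)$, we obtain the
subharmonic functions
\begin{equation}
A_a=\log|D_a(x(t))|^2,\qquad U_a=\sum_i\log P_a(x_i(t))+k\hat w_a,\qquad
H_a=A_a+\sum_{c\ne a}U_c-k\hat v .
\end{equation}
By (\ref{hyp}), (\ref{length}) and homogeneity, both $H_a$ and
$U=\sum_cU_c-k\hat v$ are bounded above on the unit disc by $B=N\beta+CkT$.
At the nodes, $B-H_a(t_a)\le\Delta_a+CkT$. The Poisson kernel of $t_a$ is at
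least $1/3$, so the average of $B-H_a$ over the unit circle is at most
$3\Delta_a+CkT$. Moreover,
\begin{equation}
\sum_aH_a=\Big(\sum_aA_a-k\hat v\Big)+(m-1)U
\le\Big(\sum_aA_a-k\hat v\Big)+(m-1)B .
\end{equation}
It follows that $\sum_aA_a-k\hat v\ge N\beta-3\sum_a\Delta_a-CkT$ at some point
of the circle. No $x_i(t)$ vanishes there. Normalizing the spinors and
restoring $v$ lowers this quantity by at most $CkT$. We have thus bounded the
maximum of $|\Psi|^2e^{-k\sum v}$ from below, and (\ref{mean}) gives
(\ref{glue}).

{\bf Lower bound}. Let $P_a=\sum_j|s_{aj}|^2$, and define
\begin{equation}
J=\int\Big(e^{-kv}\prod_aP_a\Big)^{1/m},\qquad
\rho=\frac1J\Big(e^{-kv}\prod_aP_a\Big)^{1/m}.
\end{equation}
Changes of basis $g_a\in SL(N,{\mathbb C})$ leave $D_a$ and $F_a$ invariant,
and we use them to minimize $J$. The minimum is attained. Indeed, after such a
change $P_a\ge c\|g_a\|^2|s_a|^2$ for some unit vector $s_a\in V$, with $c>0$
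independent of $g_a$. The integral $\int|s_1\cdots s_m|^{2/m}$ has a positive
minimum over unit vectors, and $\|g_a\|\ge1$. Thus $J\to\infty$ when any
$g_a\to\infty$. Varying $g_a$ at the minimum gives
\begin{equation}
\int\frac{s_{aj}\bar s_{al}}{P_a}\,\rho=\frac{\delta_{jl}}{N}.
\label{balance}
\end{equation}

First, take
$kv_a=\log(P_a+\epsilon)-\frac1m\sum_c\log(P_c+\epsilon)+\frac kmv$.
These functions add up to $kv$. Using $\det{\sf G}\le({\rm Tr}\,{\sf G}/N)^N$
for the Gram matrix in $F_a$ and letting $\epsilon\to0$, we find
\begin{equation}
\inf\sum_aF_a[v_a]\le mN\log(J/N)\le mN\log J .
\label{inf}
\end{equation}

Next, apply (\ref{glue}) with $u_a=\log P_a$ and $\beta=m\log(Ck^3J)$. The two
conditions (\ref{hyp}) are Hadamard's inequality and (\ref{mean}). By
(\ref{balance}), the orbitals $s_{aj}\sqrt{N\rho/P_a}$ are orthonormal, so
\begin{equation}
p_a=N^N|D_a|^2\prod_i\frac{\rho(x_i)}{P_a(x_i)}
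\end{equation}
is a free fermion probability distribution. Its density is $N\rho$, the same
for every color. Draw $X_a$ from $p_a$. The matching estimate (\ref{match})
gives $\langle T\rangle\le Ck^2$, while (\ref{defect}) gives
\begin{equation}
\langle\Delta_a\rangle=mN\log(Ck^3)+N\log N
-\int p_a\log\frac{p_a}{\prod_i\rho(x_i)}-mN\int\rho\log\rho\le C\Lambda,
\end{equation}
because both integrals are relative entropies. Some realization therefore has
$\sum_a\Delta_a+kT\le C\Lambda$, and $\log{\cal Z}[v]\ge mN\log J-C\Lambda$.
Together with (\ref{inf}), this proves (\ref{saddle}).

{\bf Chern-Simons form}. Let $F[v]$ be the functional of the filled level
$\Phi$, so that $F[0]=0$, and let $\rho_v=-k^{-1}\delta F/\delta v$ be its
density. The Bergman kernel expansion\cite{bergman} states that
\begin{equation}
\rho_v=M\Big[\frac{(\omega+dd^cv)^3}{\omega^3}+O(1/k)\Big],
\label{bergman}
\end{equation}
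uniformly when $v$ ranges over a $C^\infty$-bounded set with
$\omega+dd^cv\ge\omega/2$. For the field ${\cal F}_a=2\pi k(\omega+dd^cv_a)$
this is the Gauss law $\rho=({\cal F}_a/2\pi)^3/3!$ of a CS theory of level
one\cite{kn}. For a liquid with holes, (\ref{saddle}) is thus the static form
of the parton action
\begin{equation}
S=\sum_{a=1}^m\Big[\frac{1}{4!\,(2\pi)^3}\int{\cal A}_a\wedge(d{\cal A}_a)^3
-\int d^7x\,{\cal A}_{a\Gamma}\,j_a^\Gamma\Big],\qquad
\sum_a{\cal A}_a={\cal A},
\label{cs}
\end{equation}
where ${\cal A}$ is the external potential and $j_a$ is the current of holes of
color $a$. We use (\ref{cs}) only to interpret the results. For $\Psi=\Phi^m$,
the convexity of $F$ puts the saddle point at $v_a=v/m$. The density is then
$\nu({\cal F}/2\pi)^3/3!$ with $\nu=1/m^3$, in agreement with
\cite{bchtz,berman}. Excitations move the saddle point away from $v_a=v/m$, as
we now show.

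\section{Plasma description of quasi-holes}

Let $Y_a$ be a set of $h$ points for each color, and put $N=M-h$. The
quasi-hole state is (\ref{product}) with
\begin{equation}
D_a=\Phi(Y_a,x_1,\dots,x_N).
\end{equation}
We introduce the hole fraction, the energy scale and the overlap determinant
\begin{equation}
\eta=h/M,\qquad E=kM\eta^2,\qquad\Gamma(Y)=\det[(\bar y_jy_l)^k]\le1 .
\end{equation}
We make three assumptions as $k\to\infty$.

(i) $\sqrt{\log k/k}\ll\eta\ll1$. In particular $\Lambda=o(E)$.

(ii) ${\cal W}(Y_a,h\mu_a)^2=o(h\eta)$ for some probability densities $\mu_a$.
These may depend on $k$, but are uniformly bounded and converge in $L^2$.

(iii) $\log\Gamma(Y_a)=o(E)$.

\noindent These are conditions on the positions of the holes only, and we shall
verify them for membranes. Write $\bar\mu=\frac1m\sum_a\mu_a$, and let
$(\mu,\mu')=\int(\mu-1)(-\Box)^{-1}(\mu'-1)$ be the Coulomb form. Then, for
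every fixed smooth $w$,
\begin{equation}
\log{\cal Z}[\eta w]=-kM\eta\int w+E\Big[-\frac1{2m}\int w\Box w+\int w\bar\mu
-\frac12\sum_{a,b}\Big(\delta_{ab}-\frac1m\Big)(\mu_a,\mu_b)+o(1)\Big].
\label{plasma}
\end{equation}

{\bf The trial fields}. Fix $\epsilon>0$. By smoothing the limits of the
$\mu_a$, choose smooth functions $f_a$, independent of $k$, with
\begin{equation}
\sum_af_a=0,\qquad\|\Box f_a-(\mu_a-\bar\mu)\|_{L^2}\le\epsilon
\label{poisson}
\end{equation}
for large $k$. Put $v_a=\eta\chi_a$ with $\chi_a=w/m+f_a$. In what follows the
$o(\cdot)$ terms may depend on $\epsilon$, but $C$ does not. From
(\ref{bergman}), and from its integral with respect to $\eta$,
\begin{equation}
\rho_{v_a}=M[1+\eta\Box\chi_a+o(\eta)],\qquad
F[v_a]=-kM\eta\int\chi_a-\frac E2\int\chi_a\Box\chi_a+o(E).
\label{linear}
\end{equation}
For a configuration $X$ of $M$ points, let
$\Theta_a(X)=\log|\Phi(X)|^2-k\sum_{x\in X}v_a(x)$. By (\ref{mean}),
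$\Theta_a\le F[v_a]+C_0\Lambda$ for a constant $C_0$. Hence (\ref{hyp}) holds
with $v=\eta w$ and
\begin{equation}
u_a=\frac{c_a}N+kv_a,\qquad N\beta=\sum_ac_a,\qquad
c_a=F[v_a]+C_0\Lambda+k\sum_{y\in Y_a}v_a(y).
\end{equation}
In particular $\log{\cal Z}[\eta w]\le\sum_ac_a$. Assumption (ii) gives
$k\sum_{Y_a}v_a=E\int\chi_a\mu_a+o(E)$, so that
\begin{equation}
\sum_ac_a=-kM\eta\int w+E\Big[-\frac1{2m}\int w\Box w+\int w\bar\mu
+\sum_a\int f_a\Big(\mu_a-\bar\mu-\frac12\Box f_a\Big)+o(1)\Big].
\end{equation}
Completing the square and using (\ref{poisson}), we recognize the right hand
side of (\ref{plasma}), up to $O(\epsilon^2E)$. By (\ref{glue}), it remains to
find configurations $X_a$ with
\begin{equation}
\Delta_a=F[v_a]+C_0\Lambda-\Theta_a(Y_a\cup X_a)=o(E),\qquad
kT\le(C\epsilon^2+o(1))E .
\label{goal}
\end{equation}

{\bf Inserting the holes}. Draw $M$ points from the free fermion distribution
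$e^{\Theta_a-F[v_a]}$. The event that this density is below $1/4$ has
probability at most $1/4$. By (\ref{match}) and Markov's inequality, there is
therefore a configuration $X_a^*$ with
\begin{equation}
\Theta_a(X_a^*)\ge F[v_a]-\log4,\qquad{\cal W}(X_a^*,\rho_{v_a})^2\le Ck^2 .
\label{star}
\end{equation}
Expand the coherent states $(\bar y_jx)^k$, $y_j\in Y_a$, in the basis of $V$
dual to evaluation at the points of $X_a^*$. The Cauchy-Binet formula gives the
exact identity
\begin{equation}
\Gamma(Y_a)\,\Phi(X_a^*)=\sum_{S\subset X_a^*,\ |S|=h}
\pm\det[(\bar y_jx)^k]_{x\in S}\ \Phi(Y_a,X_a^*\setminus S).
\end{equation}
When the $h\times h$ determinants are expanded, there are at most $M^h$ terms.
The largest one pairs each $y_j$ with a point $x_j'\in X_a^*$, at a distance
$d_j$. Let $X_a$ consist of the $N$ remaining points. Then
\begin{equation}
\Gamma(Y_a)\,|\Phi(X_a^*)|\le M^h\,|\Phi(Y_a,X_a)|\prod_j\cos^kd_j .
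\end{equation}
We have $\cos^2d\le e^{-d^2}$ and
$|v_a(y_j)-v_a(x_j')|\le\frac12d_j^2+\frac12\eta^2\|\nabla\chi_a\|_\infty^2$.
Taking logarithms and using (\ref{star}), we obtain
\begin{equation}
\Delta_a+\frac k2\sum_jd_j^2\le C\Lambda-2\log\Gamma(Y_a)
+\frac12kh\eta^2\|\nabla\chi_a\|_\infty^2=o(E),
\label{exchange}
\end{equation}
since $kh\eta^2=\eta E$. Both terms on the left are nonnegative. This proves the
first part of (\ref{goal}).

{\bf Matching the colors}. Define the color independent density
$\rho^\circ=M(1+\eta\Box w/m-\eta\bar\mu)$, of total mass $N$, and consider the
chain of measures
\begin{equation}
X_a+h\mu_a,\qquad X_a+Y_a,\qquad X_a^*,\qquad\rho_{v_a},\qquad
\rho^\circ+h\mu_a .
\end{equation}
The first three successive distances are $o(\eta\sqrt M)$, by (ii),
(\ref{exchange}) and (\ref{star}) respectively. The last one is at most
$(C\epsilon+o(1))\eta\sqrt M$, by (\ref{poisson}), (\ref{linear}) and
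(\ref{flow}). For large $k$ we have $h\mu_a\le\rho^\circ$, so (\ref{cancel})
allows us to remove $h\mu_a$ from both ends of the chain:
\begin{equation}
{\cal W}(X_a,\rho^\circ)\le(C\epsilon+o(1))\,\eta\sqrt M .
\end{equation}
The triangle inequality now gives the second part of (\ref{goal}). Letting
$k\to\infty$ and then $\epsilon\to0$ proves (\ref{plasma}).

{\bf Fractional charge}. The function $\log{\cal Z}[t\eta w]$ is convex in $t$,
so we may differentiate (\ref{plasma}) at $t=0$. The result is
\begin{equation}
\Big\langle\sum_iw(x_i)\Big\rangle=M\int w-\frac1m\sum_a\sum_{y\in Y_a}w(y)+o(h).
\end{equation}
On macroscopic scales each quasi-hole removes $1/m$ of a particle at its own
position, even when the different colors are far apart. This should be compared
with the charge $\nu=1/m^3$ assigned to quasi-holes in \cite{bchtz}.

\section{Membranes and their reduction to $S^4$}

An elementary membrane is a projective line $L=CP_1\subset CP_3$ on which all
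$k+1$ orbitals of one color have been emptied. Let $p,p'$ span the
corresponding plane of spinors, and define linear forms $b_{Lj}$ on $V$ by
\begin{equation}
s(zp+z'p')=\sum_{j=0}^kb_{Lj}(s)\binom kj^{1/2}z^jz'^{\,k-j}.
\label{forms}
\end{equation}
We create the membrane by applying $b_{L0},\dots,b_{Lk}$ to $k+1$ arguments of
$\Phi$. The result is holomorphic in $p,p'$, and a change of basis multiplies it
by the $k(k+1)/2$-th power of its determinant. In this section $p,p'$ are
orthonormal. The fibers of the Hopf map $CP_3\to S^4$ are projective lines, so
our construction includes the membranes wrapped on the isospin sphere which are
discussed in \cite{bchtz}.

To form a thick membrane, take a coordinate cube in $S^4$, of fixed but
arbitrarily small size. Take the fibers over a regular grid of $Q=q^4$ points in
the cube, and move them by an element $g\in GL(4,{\mathbb C})$. We consider $n$
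thick membranes of each color, with $n$ fixed and with disjoint supports. The
membrane $\alpha$ has color $a_\alpha$ and position $g_\alpha$. We denote by
$\lambda_\alpha$ the limiting probability distribution of its lines. We assume
\begin{equation}
k^{3/2}(\log k)^{1/2}\ll Q\ll k^2/(\log k)^2 .
\label{window}
\end{equation}
Constants may now also depend on $n$, the cubes and the $g_\alpha$.

{\bf Reduction to quasi-holes}. Let $Y_L$ be any $k+1$ distinct points of $L$,
and let $Y_a$ be the union of the $Y_L$ of color $a$. By (\ref{forms}) and
antisymmetry, up to a phase,
\begin{equation}
D_a=\Phi(Y_a,x_1,\dots,x_N)\prod_L\Gamma(Y_L)^{-1/2}.
\label{points}
\end{equation}
Thus $h=nQ(k+1)$, $\eta\simeq6nQ/k^2$ and $E\simeq6n^2Q^2$, and (i) follows
from (\ref{window}).

Let $\delta_L$ be the uniform probability measure on $L$. The average of
$\Gamma(Y_L)$ over $L^{k+1}$ is $(k+1)!/(k+1)^{k+1}\ge e^{-k-1}$. Draw $Y_L$
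from the free fermion distribution proportional to $\Gamma(Y_L)$. Arguing as in
(\ref{star}), we can choose it so that
\begin{equation}
\Gamma(Y_L)\ge\tfrac14e^{-k-1},\qquad
{\cal W}(Y_L,(k+1)\delta_L)^2\le C\sqrt k .
\label{line}
\end{equation}
The measure $\mu^\alpha=\int\delta_L\,d\lambda_\alpha(L)$ has a bounded density,
because the volume of $CP_3$ is the integral of the fiber measures over $S^4$.
Take $\mu_a=\frac1n\sum_{a_\alpha=a}\mu^\alpha$. Spreading each line over its
grid cell moves it by $O(Q^{-1/4})$. Hence
\begin{equation}
{\cal W}(Y_a,h\mu_a)^2\le Ch\,(k^{-1/2}+Q^{-1/2})=o(h\eta),
\end{equation}
which is (ii).

Finally, $\Gamma(Y_a)=\det{\sf B}\,\prod_L\Gamma(Y_L)$, where ${\sf B}$ is the
Gram matrix of the $b_{Lj}$ in $V^*={\rm Sym}^k{\mathbb C}^4$. Its diagonal
blocks are unit matrices. The block $(L,L')$ is the $k$-th symmetric power of
the $2\times2$ overlap matrix of the two planes, and has norm $\cos^kd(L,L')$.
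By (\ref{window}), $d(L,L')\ge cQ^{-1/4}\gg\sqrt{\log k/k}$, so this norm is
below $k^{-3}$ for large $k$. There are fewer than $k^2$ lines, and therefore
${\sf B}\ge1/2$. With (\ref{line}) this gives $\log\Gamma(Y_a)=O(h)=o(E)$, which
is (iii). The logarithm of the last factor in (\ref{points}) is also $O(h)$.

{\bf The interaction}. We can now apply (\ref{plasma}) with $w=0$, and obtain
\begin{equation}
\log{\cal Z}=-\frac{Q^2}2\sum_{\alpha,\beta}
\Big(\delta_{a_\alpha a_\beta}-\frac1m\Big)G_{\alpha\beta}+o(Q^2),\qquad
G_{\alpha\beta}=6(\mu^\alpha,\mu^\beta)
=\iint G(L,L')\,d\lambda_\alpha(L)\,d\lambda_\beta(L').
\label{membranes}
\end{equation}
The error is uniform on compact sets of positions with disjoint supports.
Indeed, $\mu^\alpha$ depends continuously on $g_\alpha$ in $L^2$, so (i)--(iii)
hold along every convergent sequence of positions. The kernel is computed in
the Appendix. If $s_1,s_2$ are the squared sines of the two principal angles
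between the planes of $L$ and $L'$, then
\begin{equation}
G(L,L')=\frac{(1-2s_2)\log s_2-(1-2s_1)\log s_1}{s_2-s_1}-\frac83 .
\label{G}
\end{equation}

Seen from $S^4$, a membrane wrapped on the isospin sphere is a point. The plane
over a unit five-vector $\hat X$ has the projector
$\frac12(1+\hat X\cdot\gamma)$, where $\gamma$ denotes the five Dirac matrices.
For two such membranes the Clifford algebra gives
$s_1=s_2=s=\frac12(1-\hat X\cdot\hat X')$, and
\begin{equation}
G=\frac1s-2\log s-\frac{14}3 .
\end{equation}
The vortices of the four dimensional liquid thus have an inverse square
interaction in $\log{\cal Z}$, which is Coulomb's law on $S^4$.

\section{Statistics of membranes}

In two dimensions, a pair of quasi-holes at relative position $\zeta$
contributes $(\delta_{ab}-1/m)\log|\zeta|^2$ to $\log{\cal Z}$, where the
integer part comes from the Vandermonde factor of two holes of equal color. This
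function is the real part of a holomorphic function. Its Berry connection is
flat, and a loop gives the phase $2\pi(1/m-\delta_{ab})$ whatever its
shape\cite{asw}.

In our case, let membrane 1, of color $a$, follow a real analytic loop
$g_1(t)$, $0\le t\le2\pi$, which avoids the other membranes. Continue the loop
to $\tau=t+i\sigma$. Each small $\sigma$ gives a neighboring loop. Transporting
the spinors $p,p'$ in (\ref{forms}) by $g_1(\tau)$, we obtain a state
$\tilde\Psi(\tau)$ which is periodic and holomorphic in $\tau$. Its Berry phase
is
\begin{equation}
\phi(\sigma)=-\oint dt\,
\frac{{\rm Im}\langle\tilde\Psi|\partial_t\tilde\Psi\rangle}
{\langle\tilde\Psi|\tilde\Psi\rangle}
=\frac12\,\partial_\sigma\oint dt\,\log\langle\tilde\Psi|\tilde\Psi\rangle .
\label{berry}
\end{equation}
The norm in (\ref{berry}) differs from ${\cal Z}$ by a factor which depends only
on membrane 1.

To isolate the mutual phase, we perform the same loop twice, with membrane 2, of
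color $b$, held at two different positions $2$ and $2'$. The difference
$\Delta\phi$ is a well defined real number, from which the Aharonov-Bohm phase
and all other single membrane terms cancel. Average it over any fixed small
interval of $\sigma$, and denote the average by a bar. By (\ref{berry}), this
average involves only the values of $\log{\cal Z}$ at the two ends of the
interval, so we can use (\ref{membranes}) without differentiating its error
term. We find
\begin{equation}
\lim_{k\to\infty}\frac{\overline{\Delta\phi}}{Q^2}
=\overline{\varphi_{12}-\varphi_{12'}},\qquad
\varphi_{12}(\sigma)=\frac12\Big(\frac1m-\delta_{ab}\Big)
\partial_\sigma\oint dt\,G_{12}(t+i\sigma).
\label{mutual}
\end{equation}
Here $Q^2$ is the number of elementary pairs. The function $G$ is smooth for
disjoint lines. After the thermodynamic limit we may therefore shrink the
interval and the thickness of the membranes, and replace $G_{12}$ by (\ref{G}).

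Let us evaluate (\ref{mutual}) for a simple process. With $e_1,\dots,e_4$ an
orthonormal basis of spinors and $0<\theta\le\pi/2$, take
\begin{equation}
L_1={\rm span}(e_1+\zeta e_3,\ \cos\theta\,e_2+\sin\theta\,e_4),\qquad
L_2={\rm span}(e_1,e_2),\qquad\zeta=re^{i\tau}.
\end{equation}
The motion is generated by $e_1\mapsto e_1+\zeta e_3$. Near the point $e_1$
these are two planes at an angle $\theta$, and the first is carried around the
second on a circle perpendicular to both. The disc $|\zeta|\le r$ sweeps $L_1$
through $L_2$ once and transversally, so the linking number is one for every
$\theta$. The position $2'$ and the remaining membranes are taken away from the
swept region.

The principal angles are given by $s_1=|\zeta|^2/(1+|\zeta|^2)$ and
$s_2=\sin^2\theta$. Since $\partial_\sigma s_1=-2s_1(1-s_1)$,
\begin{equation}
\varphi_{12}=-2\pi\Big(\frac1m-\delta_{ab}\Big)s_1(1-s_1)
\frac{\partial G}{\partial s_1}.
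\end{equation}
As $r\to0$ we have $\varphi_{12'}\to0$, while (\ref{G}) gives
$s_1\partial G/\partial s_1\to-1/s_2$. The phase per elementary pair on a small
loop is therefore
\begin{equation}
\varphi=\frac{2\pi}{\sin^2\theta}\Big(\frac1m-\delta_{ab}\Big).
\label{phase}
\end{equation}
The limit $r\to0$ is taken last, so the membranes remain infinitely many
magnetic lengths apart.

At $\theta=\pi/2$ this is the process considered in \cite{bchtz}, and
(\ref{phase}) equals the 2D value, with $1/m$ in place of $\nu=1/m^3$. The
dependence on $\theta$ is not an artifact of the choice of branch. Fix a compact
interval of angles, and take $r$, the thickness and the range of $\sigma$ small.
As $\theta$ crosses the interval, $\overline{\Delta\phi}$ changes by an amount
of order $Q^2$. Since $\Delta\phi$ is continuous in $\theta$ and $\sigma$, for
large $k$ the factor $e^{i\Delta\phi}$ takes every value on the unit circle
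within a single linking class. No function of the linking number can reproduce
it.

The origin of this effect can be seen in (\ref{cs}). Expanded about the
background, the action of an internal field $b$ begins with
$\omega\wedge\omega\wedge b\wedge db$. Its Gauss law ties only the component
$\omega\wedge\omega\wedge db$ to the holes, which is the Poisson equation
(\ref{poisson}). In two dimensions the Gauss law fixes the whole field strength,
and the flux stays attached to the quasi-hole. In six dimensions the other
components spread through the liquid.

\section{Conclusions}

We have derived the static effective action of the ZH liquid from its wave
functions, uniformly over all products of determinants. The single field CS
theory with $\nu=1/m^3$ gives the response of the ground state. The excitations
also source $m-1$ internal fields, which are not screened. This leads to
quasi-holes of charge $1/m$, to the membrane interaction (\ref{G}), and to the
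angle dependent statistics (\ref{phase}).

Our result for the Berry phase holds for thick membranes in the range
(\ref{window}), up to $o(Q^2)$, and after averaging over an arbitrarily narrow
band of loops. We expect (\ref{phase}) to hold for two elementary membranes as
well, but we have not proved this, since their interaction is smaller than our
error $\Lambda$. No wave functions were assigned to the sigma model solitons of
\cite{bchtz}. Our comparison identifies them with the hole membranes
constructed here, and does not exclude other excitations with topological
statistics. It would be interesting to treat a single pair of membranes, and to
extend (\ref{saddle}) to determinants which mix the colors, where the internal
gauge group becomes $SU(m)$.

\section{Appendix}

\subsection{Notations and conventions}

Integrals over $CP_3$ use the invariant probability measure $\omega^3$, where
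$\omega=dd^c\log\bar xx$ in homogeneous coordinates and
$dd^c=\frac i{2\pi}\partial\bar\partial$.

The distance is $d(x,y)=\arccos|\bar yx|$. The operator $\Box$ is defined by
$(\Box f)\,\omega^3=3\,dd^cf\wedge\omega^2$, and is one quarter of the
Laplace-Beltrami operator.

A configuration is identified with the sum of unit masses at its points. For two
measures of equal total mass, ${\cal W}^2$ is the minimum of $\int d(x,y)^2$
over their couplings. For two configurations the minimum is attained by a
permutation. Adding the same measure to both arguments does not increase
${\cal W}$.

$C$ and $c$ denote positive constants which may change from line to line, and
$A\ll B$ means $A/B\to0$. The constants $C$ are independent of $k$.

\subsection{Useful inequalities}

Let $P$ be a sum of squared moduli of homogeneous polynomials of a common degree
at most $mk$. If $\|v\|_{C^2}\le1$ and $0<\kappa\le1$, then
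\begin{equation}
\max\,(Pe^{-kv})^\kappa\le Ck^3\int(Pe^{-kv})^\kappa .
\label{mean}
\end{equation}
To see this, use affine coordinates $z$ centered at the maximum. On the ball
$|z|\le k^{-1/2}$, the function is within a constant factor of
$(P(1,z)e^{-k\ell(z)})^\kappa$, where $\ell$ is the first order Taylor
polynomial of $v$. The logarithm of this expression is plurisubharmonic, so its
value at the center is at most its average over the ball.

Let $X$ be drawn from the squared modulus of a normalized Slater determinant of
$N$ particles, with density $\rho$. Then
\begin{equation}
\langle{\cal W}(X,\rho)^2\rangle\le Ck^2\quad(\mbox{on }CP_3,\ N\le M),\qquad
\langle{\cal W}(X,\rho)^2\rangle\le C\sqrt N\quad(\mbox{on }CP_1).
\label{match}
\end{equation}
We use the standard dyadic argument\cite{weed}. In real dimension $D$, take
nested partitions into at most $C2^{Dj}$ cells $R$ of diameter at most
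$C2^{-j}$. Match as much mass as possible inside the cells of level $j_0$, then
inside their parents, and so on. This gives
\begin{equation}
{\cal W}(X,\rho)^2\le CN4^{-j_0}
+C\sum_{j\le j_0}4^{-j}\sum_{R\ {\rm of\ level}\ j}|X(R)-\rho(R)| .
\end{equation}
If $\Pi$ projects onto the occupied orbitals, the variance of $X(R)$ is
${\rm Tr}\,\Pi1_R-{\rm Tr}(\Pi1_R)^2\le\rho(R)$. By the Cauchy-Schwarz
inequality, the inner sum has mean at most $C\sqrt{N2^{Dj}}$. We obtain
(\ref{match}) by taking $2^{j_0}\simeq\sqrt k$ for $D=6$, and $j_0\to\infty$ for
$D=2$.

If two densities $\rho,\rho'\ge M/2$ have equal mass, then
\begin{equation}
{\cal W}(\rho,\rho')^2\le\frac CM\,\|\rho-\rho'\|_{L^2}^2 .
\label{flow}
\end{equation}
Indeed, ${\cal W}^2$ is bounded by $\int_0^1dt\int|j|^2/\rho_t$ for any path
from $\rho$ to $\rho'$ obeying the continuity equation\cite{bb}. We take the
linear path and $j=\nabla(\nabla^2)^{-1}(\rho-\rho')$, and use the spectral gap
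of the Laplacian.

Finally, if $X$ and $\rho$ have equal mass and $0\le\mu\le\rho$, then
\begin{equation}
{\cal W}(X,\rho)\le(1+\sqrt2)\,{\cal W}(X+\mu,\rho+\mu).
\label{cancel}
\end{equation}
This follows from
\begin{equation}
\sqrt2\,{\cal W}(X,\rho)={\cal W}(2X,2\rho)
\le{\cal W}(2X,X+\rho)+{\cal W}(X+\rho,2\rho)
\le{\cal W}(X,\rho)+{\cal W}(X+\mu,\rho+\mu).
\end{equation}

\subsection{Green's function of a line in $CP_3$}

Let $s(x)=\sin^2d(x,L)$. Its distribution on $CP_3$ is $6s(1-s)\,ds$, and
$|\nabla s|^2=4s(1-s)$. On functions of $s$, therefore,
\begin{equation}
\Box f=\frac1{s(1-s)}\frac d{ds}\Big[s^2(1-s)^2\frac{df}{ds}\Big].
\end{equation}
The function
\begin{equation}
{\cal G}_L=\frac1s-2\log s-\frac{14}3
\end{equation}
has zero mean, is smooth away from $L$, and obeys
$s^2(1-s)^2{\cal G}_L'=-1+3s^2-2s^3$. Thus $\Box{\cal G}_L=6$ away from $L$, and
the flux at $s=0$ gives $-\Box{\cal G}_L=6(\delta_L-1)$. The kernel in
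(\ref{membranes}) is then $G(L,L')=\int{\cal G}_L\,\delta_{L'}$. In a principal
basis of $L'$ we have $s=s_1|z|^2+s_2|z'|^2$ with $|z|^2+|z'|^2=1$. Hence $s$ is
uniformly distributed between $s_1$ and $s_2$ under $\delta_{L'}$, and averaging
${\cal G}_L$ over this interval gives (\ref{G}).

\begin{thebibliography}{99}
\bibitem{zh} S.-C. Zhang and J.-P. Hu, Science {\bf 294}, 823 (2001).
\bibitem{bchtz} B. A. Bernevig, C.-H. Chern, J.-P. Hu, N. Toumbas and
S.-C. Zhang, Ann. Phys. {\bf 300}, 185 (2002), cond-mat/0206164.
\bibitem{kn} D. Karabali and V. P. Nair, arXiv:1604.00722.
\bibitem{akn} A. Agarwal, D. Karabali and V. P. Nair, arXiv:2410.14036.
\bibitem{parton} J. K. Jain, Phys. Rev. B {\bf 40}, 8079 (1989); X.-G. Wen,
Phys. Rev. Lett. {\bf 66}, 802 (1991).
\bibitem{hasebe} K. Hasebe, arXiv:1403.5066.
\bibitem{ht} J. J. Heckman and L. Tizzano, arXiv:1708.02250.
\bibitem{feng} Y. Feng, H. Xue, R. Kobayashi, P.-S. Hsin and Y.-A. Chen,
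arXiv:2601.00064.
\bibitem{wkd} J. Wang, S. Klevtsov and M. R. Douglas, arXiv:2109.11522.
\bibitem{berman} R. J. Berman, Commun. Math. Phys. {\bf 327}, 1 (2014); see also
R. Berman and S. Boucksom, Invent. Math. {\bf 181}, 337 (2010).
\bibitem{hultgren} J. Hultgren, arXiv:2106.04613 and arXiv:2106.04626.
\bibitem{aoi} T. Aoi and S. Nakamura, arXiv:2611.06968.
\bibitem{laughlin} R. B. Laughlin, Phys. Rev. Lett. {\bf 50}, 1395 (1983).
\bibitem{asw} D. Arovas, J. R. Schrieffer and F. Wilczek, Phys. Rev. Lett.
{\bf 53}, 722 (1984).
\bibitem{lin} G.-L. Lin, D. Xiao and Y. Ran, arXiv:2607.23392.
\bibitem{stable} N. Anari and S. Oveis Gharan, {\it A generalization of
permanent inequalities and applications in counting and optimization}, STOC
2017; D. Straszak and N. K. Vishnoi, {\it Real stable polynomials and matroids:
optimization and counting}, STOC 2017.
\bibitem{donaldson} S. K. Donaldson, Pure Appl. Math. Q. {\bf 5}, 571 (2009).
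\bibitem{berman2} R. J. Berman, Commun. Math. Phys. {\bf 354}, 1133 (2017).
\bibitem{bergman} S. Zelditch, Int. Math. Res. Not. {\bf 1998}, 317; for the
uniform statement, X. Ma and G. Marinescu, {\it Holomorphic Morse Inequalities
and Bergman Kernels} (Birkh\"auser, 2007), Theorem 4.1.1.
\bibitem{weed} J. Weed and F. Bach, Bernoulli {\bf 25}, 2620 (2019).
\bibitem{bb} J.-D. Benamou and Y. Brenier, Numer. Math. {\bf 84}, 375 (2000).
\end{thebibliography}

\end{document}
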